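# A short proof that preduals of JBW- and JBW\*-algebras are 1-Plichko

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohata, Hamhalter and Kalenda proved that the predual of a JBW- or JBW\*-algebra is 1-Plichko, and that it is weakly Lindelöf determined exactly when the algebra is σ-finite, in which case it is weakly compactly generated. The known proofs use either elementary submodels or the structure theory of JBW\*-triples. We derive the whole theorem from Parseval's identity and textbook facts, treating real and complex scalars together. The same method proves the extension to JBW\*-triples without structure theory.

## 1. Introduction

Let $X\neq\{0\}$ be a real or complex Banach space. We regard its elements as the weak\*-continuous functionals on $X^*$. For a linearly dense set $G\subset X$ and $x\in X^*$, put

$$\operatorname{supp}x=\{g\in G: g(x)\ne0\},\qquad \Sigma(G)=\{x\in X^*:\operatorname{supp}x\text{ is countable}\}.$$

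The space $X$ is:

- **1-Plichko** if some $\Sigma(G)$ is 1-norming, that is, $\|f\|=\sup\{|f(x)|:x\in\Sigma(G),\ \|x\|\le1\}$ for all $f\in X$;
- **weakly Lindelöf determined** (WLD) if $\Sigma(G)=X^*$ for some $G$;
- **weakly compactly generated** (WCG) if it has a linearly dense weakly compact subset.

Being 1-Plichko is equivalent to having a countably 1-norming Markushevich basis [11, Lemma 4.19], and to having a commutative 1-projectional skeleton [13, Proposition 21 and Theorem 27]. Since [4] takes the last property as the definition, we also construct the skeleton directly, in Section 5.

A JBW- or JBW\*-algebra is **σ-finite** if every orthogonal family of nonzero projections in it is countable.

**Theorem A** ([4, Theorem 1.1]). *Let $M$ be a JBW-algebra or a JBW\*-algebra. Then $M_*$ is a real, respectively complex, 1-Plichko space. Moreover, $M_*$ is WLD if and only if $M$ is σ-finite, and in that case $M_*$ is WCG.*

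### Previous proofs

Kalenda [12] proved that preduals of semifinite von Neumann algebras are 1-Plichko. Bohata, Hamhalter and Kalenda [3] removed semifiniteness. They used the projections $\varphi\mapsto\varphi(p\,\cdot)$ to write the predual as a 1-unconditional sum of WCG spaces. This does not carry over to Jordan algebras, where $x\mapsto p\circ x$ need not be idempotent.

I know of two proofs of Theorem A.

1. The original proof [4] constructs a directed system of projections with WCG ranges. It amalgamates skeletons on these ranges by means of elementary submodels. A further submodel argument gives commutativity.
2. Bohata, Hamhalter, Kalenda, Peralta and Pfitzner [5] proved the theorem for all JBW\*-triples without submodels. Their main tool is the Horn–Neher representation of JBW\*-triples in terms of Cartan factors and von Neumann algebras.

### What is new

The theorems are known, and the contribution is the proof. Its point is that **the predual need not be decomposed**. Each normal state gives a Hilbert space that maps into $M_*$. We take a maximal family of normal states with orthogonal supports, and let $G$ consist of the images of orthonormal bases of their Hilbert spaces. It does not matter whether the images of these spaces overlap or are complemented. Parseval's identity controls $\Sigma(G)$ directly.

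The proof uses no submodels, amalgamation, structure theory, theorem on unconditional sums, or Amir–Lindenstrauss theorem. It quotes no result of [3, 4, 5].

Some ingredients do come from those papers. The use of an orthonormal basis to show that a space generated by a single Hilbert space is WLD is [3, Proposition 2.3]. The forms $\omega(x\circ y^*)$, maximal orthogonal families of supports, and a Cauchy–Schwarz estimate like the one in Step 3 below appear in [4, Section 3].

## 2. Textbook facts

In Sections 2 and 4, $M\ne\{0\}$ is a JBW\*-algebra, or a JBW-algebra with the trivial involution $x^*=x$. By definition, $\|x\circ y\|\le\|x\|\|y\|$ and $\|x^*\|=\|x\|$. A *normal state* is a positive $\omega\in M_*$ with $\omega(1)=1$. Projections $p,q$ are *orthogonal* if $p\le1-q$, or equivalently $p\circ q=0$.

The references below concern JBW-algebras. The facts pass to JBW\*-algebras by complexification, because there the involution is weak\*-continuous and the self-adjoint part is a JBW-algebra [6, §5.1], [8].

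**(F1)** $M$ is unital, its product is separately weak\*-continuous, and the normal states span $M_*$ [10, §4.1, 4.4.16, 4.5.3].

**(F2)** The finite sums of an orthogonal family of projections are projections. They converge weak\* to their supremum, which is a projection [10, §§4.1–4.2]. By the spectral theorem, each nonzero positive element dominates a positive multiple of a nonzero projection [1, Theorem 2.20].

**(F3)** For a projection $p$, the map $U_px=2p\circ(p\circ x)-p\circ x$ is a positive contractive projection onto the \*-subalgebra $\{x:p\circ x=x\}$ [10, §2.6, 3.3.6].

To see contractivity over either field, recall the Peirce decomposition: the contraction $T x=p\circ x$ is diagonalizable with eigenvalues in $\{0,\frac12,1\}$. Hence $U_px=\lim_nT^nx$.

**(F4)** Each normal state $\omega$ has a *support* $s(\omega)$, the least projection on which it takes the value $1$ [1, Lemma 5.1].

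If $x=a+ib$ with $a,b$ self-adjoint ($b=0$ in the real case), then $x\circ x^*=a^2+b^2$. This element is positive, and it is nonzero if $x\neq0$. So for a normal state $\omega$, the form $(x,y)\mapsto\omega(x\circ y^*)$ is a semi-inner product with $\omega(x\circ x^*)\le\|x\|^2$. For a projection $p$, the Cauchy–Schwarz inequality gives

$$|\omega(p\circ x)|\le\omega(p)^{1/2}\|x\|.\tag{1}$$

## 3. Two lemmas on Banach spaces

A semi-inner product means a positive semidefinite hermitian form, linear in the first variable.

**Lemma 1.** *Let $(b_i)_{i\in I}$ be bounded semi-inner products on $X^*$, each weak\*-continuous in the first variable. Suppose that $x=0$ whenever $b_i(x,x)=0$ for all $i$. Then there is a linearly dense set $G\subset X$ such that $\Sigma(G)$ contains*

$$D=\{x\in X^*: b_i(x,x)=0\text{ for all but countably many }i\}.$$

*If $I$ is countable, then $X$ is WLD and WCG.*

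*Proof.* After rescaling, $b_i(x,x)\le\|x\|^2$. Let $H_i$ be the Hilbert space obtained from $(X^*,b_i)$ by factoring out the null vectors and completing. Let $J_i:X^*\to H_i$ be the canonical map. For $h\in H_i$, define

$$g_{i,h}(x)=\langle J_ix,h\rangle\qquad(x\in X^*).$$

Then $\|g_{i,h}\|\le\|h\|$. If $h=J_ia$, then $g_{i,h}=b_i(\cdot,a)\in X$. Such $h$ are dense in $H_i$ and $X$ is norm closed in $X^{**}$, so $g_{i,h}\in X$ for every $h$.

Choose an orthonormal basis $E_i$ of $H_i$, and put $G=\{g_{i,e}:i\in I,\ e\in E_i\}$. Parseval's identity reads

$$\sum_{e\in E_i}|g_{i,e}(x)|^2=b_i(x,x).\tag{2}$$

Thus only $x=0$ annihilates $G$, and $G$ is linearly dense by the Hahn–Banach theorem. Also by (2), each $i$ contributes only countably many elements to $\operatorname{supp}x$, and none if $b_i(x,x)=0$. Hence $D\subset\Sigma(G)$.

If $I$ is countable, then $D=X^*$, so $X$ is WLD. Assume $I\subset\{1,2,\dots\}$ and consider the linearly dense set

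$$K=\{0\}\cup\{2^{-i}g_{i,e}:i\in I,\ e\in E_i\}.$$

By (2), $\sum_{g\in K}|g(x)|^2\le\|x\|^2$ for all $x\in X^*$. So every weak neighbourhood of $0$ contains all but finitely many points of $K$. Therefore $K$ is weakly compact. ∎

**Lemma 2.** *Let $X$ be WLD, and let $(q_j)_{j\in J}$ be nonzero elements of $X^*$ with $\|\sum_{j\in F}q_j\|\le1$ for all finite $F\subset J$. Then $J$ is countable.*

*Proof.* Splitting real and imaginary parts by sign gives $\sum_j|g(q_j)|\le4\|g\|$ for $g\in X$. So every subfamily of $(q_j)$ has a weak\* sum, and each $g$ is nonzero at $q_j$ for only countably many $j$.

Take a linearly dense $G$ with $\Sigma(G)=X^*$. The sets $S_j=\operatorname{supp}q_j$ are nonempty. Choose a maximal $L\subset J$ such that the sets $S_j$, $j\in L$, are pairwise disjoint. Their union $S$ is the support of $\sum_{j\in L}q_j$, so it is countable. By maximality, every $S_j$ meets $S$. Each point of $S$ lies in $S_j$ for only countably many $j$, so $J$ is countable. ∎

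## 4. Proof of Theorem A

By Zorn's lemma, choose a maximal family $(\omega_i)_{i\in I}$ of normal states whose supports $p_i=s(\omega_i)$ are pairwise orthogonal.

**Step 1. If $y\ge0$ and $\omega_i(y)=0$ for all $i$, then $y=0$.**

Otherwise, by (F2), there is a nonzero projection $q$ with $\omega_i(q)=0$ for all $i$. By (F4), $p_i\le1-q$ for all $i$. Choose a normal state $\rho$ with $\rho(q)>0$. Then $\omega(x)=\rho(U_qx)/\rho(q)$ defines a normal state with $\omega(q)=1$. Its support lies below $q$, so it is orthogonal to every $p_i$. This contradicts maximality.

Applying Step 1 to $y=1-\sum_ip_i$ shows that $\sum_ip_i=1$.

**Step 2. The set $G$.**

By (F1) and Step 1, the forms $b_i(x,y)=\omega_i(x\circ y^*)$ satisfy the hypotheses of Lemma 1 with $X=M_*$. Let $G$ and $D\subset\Sigma(G)$ be as in that lemma.

**Step 3. $D$ is 1-norming.**

Let $x\in M$ with $\|x\|\le1$. For finite $F\subset I$, put

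$$p_F=\sum_{i\in F}p_i,\qquad x_F=U_{p_F}x.$$

By (F3), $\|x_F\|\le1$ and $x_F\circ x_F^*=p_F\circ(x_F\circ x_F^*)$. If $i\notin F$, then $\omega_i(p_F)=0$, so (1) gives $b_i(x_F,x_F)=0$. Hence $x_F\in D$.

The definition of $U_{p_F}$ gives the identity

$$x-x_F=(1-p_F)\circ(x+2p_F\circ x).$$

By (1), for every normal state $\omega$,

$$|\omega(x-x_F)|\le3\,\omega(1-p_F)^{1/2}.$$

The right side tends to $0$ as $F$ increases, because $\sum_ip_i=1$. Normal states span $M_*$, so $x_F\to x$ weak\*. Thus the unit ball of $D$ is weak\* dense in the unit ball of $M$. Hence $\Sigma(G)$ is 1-norming, and $M_*$ is 1-Plichko.

**Step 4. σ-finiteness.**

If $M$ is σ-finite, then $I$ is countable, so $M_*$ is WLD and WCG by Lemma 1. Conversely, if $M_*$ is WLD, then every orthogonal family of nonzero projections is countable by Lemma 2. ∎

## 5. The commutative skeleton

A *commutative 1-projectional skeleton* on $X$ is a family $(P_S)_{S\in\Lambda}$ of commuting norm-one projections, indexed by an up-directed partially ordered set, such that:

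- the ranges are separable and cover $X$;
- $P_SP_T=P_S$ whenever $S\le T$;
- each increasing sequence $(S_n)$ has a supremum $S\in\Lambda$, and $P_SX=\overline{\bigcup_nP_{S_n}X}$.

The following implication is known [13, Proposition 21]. We include the standard closing-off argument, so that Theorem A is also proved in full under the definition used in [4].

**Lemma 3.** *If $\Sigma(G)$ is 1-norming, then $X$ has a commutative 1-projectional skeleton with $\bigcup_SP_S^*X^*=\Sigma(G)$.*

*Proof.* We may assume $0\notin G$. Let $\Lambda$, ordered by inclusion, consist of the nonempty countable sets $S\subset G$ such that

$$\|f\|\le\|f+h\|\quad\text{for all }f\in\operatorname{span}S,\ h\in\operatorname{span}(G\setminus S).\tag{3}$$

For $S\in\Lambda$, the map $f+h\mapsto f$ is well defined and extends to a norm-one projection $P_S$ of $X$ onto $\overline{\operatorname{span}}\,S$. It fixes the elements of $S$ and annihilates those of $G\setminus S$. Evaluating on $G$ shows that these projections commute, and that $P_SP_T=P_S$ for $S\subset T$. Condition (3) passes to increasing unions, which gives the property concerning sequences.

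Next we show that every nonempty countable $S_0\subset G$ lies in a member of $\Lambda$. For each $f\in X$, choose a countable subset $N_f$ of the unit ball of $\Sigma(G)$ with $\|f\|=\sup_{x\in N_f}|f(x)|$. Write $\operatorname{span}_{\mathbb Q}$ for the span over $\mathbb Q$, or over $\mathbb Q+i\mathbb Q$ in the complex case. Define countable sets

$$S_{n+1}=S_n\cup\bigcup\{\operatorname{supp}x: x\in N_f,\ f\in\operatorname{span}_{\mathbb Q}S_n\},\qquad S=\bigcup_nS_n.$$

If $f\in\operatorname{span}_{\mathbb Q}S$ and $h\in\operatorname{span}(G\setminus S)$, then $h$ vanishes on $N_f$. Therefore

$$\|f\|=\sup_{x\in N_f}|(f+h)(x)|\le\|f+h\|.$$

By continuity (3) holds, so $S\in\Lambda$.

It follows that $\Lambda$ is directed. The ranges cover $X$, since each vector lies in the closed span of a countable subset of $G$. Finally, $P_S^*x=x$ if and only if $\operatorname{supp}x\subset S$, so $\bigcup_SP_S^*X^*=\Sigma(G)$. ∎

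## 6. JBW\*-triples

This section is not needed for Theorem A. It shows that Lemmas 1 and 2 also give the more general theorem of [5]. A JBW\*-triple is *σ-finite* if every orthogonal family of nonzero tripotents in it is countable.

**Theorem B** ([5, Theorem 1.1]). *The conclusions of Theorem A hold for every JBW\*-triple $M$.*

We use the following standard facts; see [7] and [9].

**(T1)** The triple product is bounded and separately weak\*-continuous. Every nonzero JBW\*-triple contains a nonzero tripotent, and nonzero tripotents have norm one.

**(T2)** A tripotent $u$ gives a decomposition $M=M_0(u)\oplus M_1(u)\oplus M_2(u)$, where $M_k(u)=\{x:\{u,u,x\}=\frac k2x\}$. The associated projections $P_k(u)$ are contractive and weak\*-continuous. With $M_k=0$ for $k\notin\{0,1,2\}$,

$$\{M_k,M_l,M_m\}\subset M_{k-l+m},\qquad\{M_2,M_0,M\}=\{M_0,M_2,M\}=0.$$

Tripotents $u,v$ are orthogonal if $v\in M_0(u)$. This relation is symmetric, and finite sums of orthogonal tripotents are tripotents.

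**(T3)** $M_2(u)$ is a JBW\*-algebra with unit $u$. For nonzero $x\in M_1(u)\cup M_2(u)$, the element $\{x,x,u\}$ is positive and nonzero in $M_2(u)$. For $M_1(u)$ this is [9, Lemma 1.5]; for $M_2(u)$ the element is $x\circ x^*$.

**(T4)** Each norm-one $\varphi\in M_*$ has a support tripotent $s=s(\varphi)$, for which $\varphi=\varphi P_2(s)$ and $\varphi$ is a faithful state on $M_2(s)$. If $v$ is a tripotent with $\varphi(v)=1$, then $s\le v$, and so $s=\{v,s,v\}$ [9, Proposition 2 and its proof].

*Proof of Theorem B.* For a norm-one $\varphi\in M_*$ with support $s$, consider the form $b_\varphi(x,y)=\varphi\{x,y,s\}$ of Barton and Friedman [2]. Writing $x_k=P_k(s)x$, we get from (T2) and (T4)

$$b_\varphi(x,x)=\varphi\{x_1,x_1,s\}+\varphi\{x_2,x_2,s\}.$$

By (T3) and faithfulness, $b_\varphi$ is a semi-inner product and

$$b_\varphi(x,x)=0\iff x\in M_0(s(\varphi)).\tag{4}$$

Choose a maximal family $(\varphi_i)_{i\in I}$ of norm-one elements of $M_*$ with pairwise orthogonal supports $u_i$. The space $N=\bigcap_iM_0(u_i)$ is weak\*-closed and satisfies $\{N,M,N\}\subset N$.

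Suppose $N\ne0$. Then $N$ contains a nonzero tripotent $v$. Composing a normal state of $M_2(v)$ with $P_2(v)$ gives a norm-one $\varphi\in M_*$ with $\varphi(v)=1$. Then $s(\varphi)=\{v,s(\varphi),v\}\in N$, which contradicts maximality. So $N=0$, and by (4), Lemma 1 applies to the forms $b_{\varphi_i}$. Let $D$ be as in that lemma.

Now let $\varphi\in M_*$ be any norm-one functional. By (T2), $b_\varphi(u_i,u_j)=0$ for $i\ne j$. Hence, for finite $F\subset I$,

$$\sum_{i\in F}b_\varphi(u_i,u_i)=b_\varphi\Big(\sum_{i\in F}u_i,\sum_{i\in F}u_i\Big)\le\|b_\varphi\|.$$

By (4), $u_i\in M_0(s(\varphi))$ for all but countably many $i$. Orthogonality is symmetric, so $s(\varphi)\in M_0(u_i)$ for the same $i$. By (4) again, $s(\varphi)\in D$. Since $\varphi(s(\varphi))=1=\|s(\varphi)\|$, the space $D$ is 1-norming, and $M_*$ is 1-Plichko.

If $M$ is σ-finite, then $I$ is countable, so $M_*$ is WLD and WCG by Lemma 1. If $M_*$ is WLD, then Lemma 2, applied to orthogonal families of nonzero tripotents, shows that $M$ is σ-finite. ∎
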